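\documentclass[10pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the precise condition for independent transversals\\ in bipartite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the two sides $A$ and $B$ of a bipartite graph be divided into classes of sizes at least $k_A$ and $k_B$, and let the degrees on these sides be at most $D_A$ and $D_B$. Cambie, Haxell, Kang and Wdowinski showed that these data force an independent transversal exactly when $D_B/k_A+D_A/k_B\le 1$. We give short, self-contained proofs of both directions. Sufficiency follows by counting the unknowns in one system of linear equations, with no appeal to Haxell's domination theorem. Sharpness follows from two minimal choices, which replace the original three-phase construction.
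\end{abstract}

\section{Introduction}

Suppose that the vertices on each side of a bipartite graph have been grouped into classes. How large must the classes be, in terms of the degrees, before one can always pick a vertex from every class with no two picks adjacent? Cambie and Kang~\cite{CaKa22} raised this problem as a broad generalisation of list colouring in bipartite graphs, with a conjecture of Alon and Krivelevich~\cite{AlKr98} in view. It was settled by Cambie, Haxell, Kang and Wdowinski~\cite{CHKW}. The purpose of this note is to prove their result more simply.

All graphs here are finite and simple. A \emph{bipartite cover} is a bipartite graph $H$ with sides $A$ and $B$, equipped with partitions of $A$ and of $B$ into nonempty sets, called the \emph{$A$-classes} and the \emph{$B$-classes}. An \emph{independent transversal (IT)} of $H$ is an independent set with exactly one vertex in each class. We say that $H$ is \emph{$(D_A,D_B)$-bounded} if all degrees in $A$ are at most $D_A$ and all degrees in $B$ are at most $D_B$. In~\cite{CHKW} the classes are the lists $L(v)$ of the vertices of a covered bipartite graph $G$. That formulation is equivalent, since $G$ can be taken to be the complete bipartite graph on the classes.

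The result has two halves, which are Theorems~1.3 and~1.4 of~\cite{CHKW}.

\begin{thm}[\cite{CHKW}]\label{thm:main}
Suppose that the positive integers $k_A,k_B,D_A,D_B$ satisfy $\frac{D_B}{k_A}+\frac{D_A}{k_B}\le 1$. Then every $(D_A,D_B)$-bounded bipartite cover whose $A$-classes have size at least $k_A$ and whose $B$-classes have size at least $k_B$ has an IT.
\end{thm}

\begin{thm}[\cite{CHKW}]\label{thm:sharp}
Suppose that the positive integers $k_A,k_B,D_A,D_B$ satisfy $\frac{D_B}{k_A}+\frac{D_A}{k_B}>1$. Then some $(D_A,D_B)$-bounded bipartite cover whose $A$-classes have size exactly $k_A$ and whose $B$-classes have size exactly $k_B$ has no IT.
\end{thm}

\noindent
When both degree bounds equal $D$ and all classes have the same size, the threshold for that size is $2D$. This is also the threshold for arbitrary graphs of maximum degree $D$, where sufficiency is due to Haxell~\cite{Hax95,Hax01} and sharpness to Szab\'o and Tardos~\cite{SzTa06}.

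In~\cite{CHKW}, Theorem~\ref{thm:main} is deduced in a few lines from a domination theorem implicit in~\cite{Hax95,Hax01}: if there is no IT, then the union of some $s$ classes is totally dominated by the ends of at most $s-1$ edges. The difficulty lies in that theorem, which is proved by an alternating-tree argument or by way of the topological Hall theorem (see~\cite{ABZ07,HaWd1}). We show in Section~\ref{sec:sufficient} that bipartite covers do not need it. Only the vertices in $A$ have to be chosen with care, and it is enough that they send fewer than $|W|$ edges to each $B$-class $W$. These constraints are linear, so one can start with a fractional choice and round it.

The rounding method is not new. It goes back to Beck and Fiala~\cite{BeFi81}, and the versions closest to ours are the one-sided rounding theorems of Karp, Leighton, Rivest, Thompson, Vazirani and Vazirani~\cite{KLRTVV} and of Kir\'aly, Lau and Singh~\cite{KLS12}. Our contribution to this half is the observation that the method yields exactly the condition of Theorem~\ref{thm:main}. We give the argument in full. The only outside fact it uses is that a homogeneous linear system with more unknowns than equations has a nonzero solution.

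Theorem~\ref{thm:sharp} is the longer half of~\cite{CHKW}. After a normalisation of the parameters, the example is assembled there in three phases, the first of which is a branching procedure analysed through an exact formula for the number of missing vertices. We keep three ingredients of that work: the complete bipartite building block, the notion of deficit, and a gluing operation that was also used by Haxell and Wdowinski~\cite{HaWd1,HaWd2}. The new point, in Section~\ref{sec:sharp}, is to weight the deficits of the two sides by $1/k_A$ and $1/k_B$. The hypothesis then says precisely that gluing on a building block, when there is room for it, lowers the total. This lets us choose a minimal example instead of analysing a construction.

\section{Sufficiency of the condition}\label{sec:sufficient}

A \emph{fractional transversal} of $A$ is a function $x\colon A\to[0,1]$ that sums to $1$ on every $A$-class. Its \emph{support} is the set of vertices on which it is positive. For a $B$-class $W$, let $d_W(u)$ be the number of neighbours of $u$ in $W$, and define a linear form on $\mathbb{R}^A$ by
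\[
\ell_W(x)=\sum_{u\in A}d_W(u)\,x(u).
\]
A fractional transversal $x$ \emph{blocks} $W$ if every vertex of $W$ has a neighbour in the support of $x$. We call $x$ \emph{good} if $\ell_W(x)\le |W|-D_A$ for every $B$-class $W$ that it blocks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fractional transversal that is uniform on each $A$-class is good, since for every $B$-class $W$ it satisfies
\begin{equation}\label{eq:start}
\ell_W(x)\le \frac{|W|D_B}{k_A}\le |W|\Bigl(1-\frac{D_A}{k_B}\Bigr)\le |W|-D_A.
\end{equation}
Choose a good $x$ whose support $S$ is as small as possible. If $x$ blocks no class, take a vertex of $S$ from each $A$-class and a vertex with no neighbour in $S$ from each $B$-class. This is an IT.

Suppose instead that the blocked classes are $W_1,\dots,W_b$ with $b\ge1$, and let $a$ be the number of $A$-classes. Each $W_i$ receives at least $|W_i|$ edges from $S$, while $\ell_{W_i}(x)\le|W_i|-D_A$. Subtracting, and summing over $i$, we obtain
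\[
bD_A\le\sum_{i=1}^{b}\sum_{u\in S}d_{W_i}(u)\bigl(1-x(u)\bigr)\le D_A\sum_{u\in S}\bigl(1-x(u)\bigr)=D_A\bigl(|S|-a\bigr).
\]
Thus $|S|\ge a+b$. Hence some nonzero $z\in\mathbb{R}^A$, vanishing outside $S$, solves the following $a+b-1$ homogeneous equations: $z$ sums to $0$ on each $A$-class, and $\ell_{W_i}(z)=0$ for $1\le i<b$. Replacing $z$ by $-z$ if necessary, we also have $\ell_{W_b}(z)\le0$.

As $z$ is nonzero and has sum $0$, it has a negative entry. So there is a largest $t>0$ for which $x+tz$ is nonnegative, and then $x+tz$ is a fractional transversal whose support is a proper subset of $S$. The classes it blocks are therefore among $W_1,\dots,W_b$, and $\ell_{W_i}(x+tz)\le\ell_{W_i}(x)$ for all $i$. So $x+tz$ is good, contrary to the choice of $x$.
\end{proof}

The proof gives a little more than was stated. The bound $D_B$ enters only in~\eqref{eq:start}, so it suffices that each $B$-class has \emph{average} degree at most $D_B$. Moreover, repeating the step from $x$ to $x+tz$ finds an IT after solving at most $|A|$ linear systems.

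\section{Sharpness of the condition}\label{sec:sharp}

Fix parameters as in Theorem~\ref{thm:sharp}. We may assume that $D_B\le k_A$ and $D_A\le k_B$, because lowering $D_B$ to $k_A$, or $D_A$ to $k_B$, preserves the hypothesis and strengthens the conclusion.

An \emph{obstruction} is a $(D_A,D_B)$-bounded bipartite cover with no IT whose $A$-classes have size at most $k_A$ and whose $B$-classes have size at most $k_B$. The \emph{deficits} of an obstruction $H$ are the nonnegative integers
\[
\alpha(H)=\sum_{A\text{-classes }U}\bigl(k_A-|U|\bigr)
\qquad\text{and}\qquad
\beta(H)=\sum_{B\text{-classes }W}\bigl(k_B-|W|\bigr).
\]
We want an obstruction with $\alpha=\beta=0$. Let $K$ be the complete bipartite graph with a single $A$-class of size $D_B$ and a single $B$-class of size $D_A$. It is an obstruction, with $\alpha(K)=k_A-D_B$ and $\beta(K)=k_B-D_A$.

The next lemma is the gluing operation of~\cite{CHKW,HaWd1,HaWd2}, together with its effect on the deficits.

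\begin{lem}\label{lem:glue}
Let $H$ and $J$ be obstructions, possibly equal, and let $X$ be an $A$-class of $J$. Then there is an obstruction $H'$ with
\[
\alpha(H')=\max\{\alpha(H),|X|\}+\alpha(J)-k_A
\qquad\text{and}\qquad
\beta(H')=\beta(H)+\beta(J).
\]
The symmetric statement holds when $X$ is a $B$-class.
\end{lem}

\begin{proof}
Take the disjoint union of $H$ and $J$ and abolish the class $X$. Move its vertices one at a time into $A$-classes of $H$ of size less than $k_A$, and delete any that remain once there is no more room. Call the result $H'$. No degree has increased and the $B$-classes are untouched. The $A$-classes of $H$ now contribute $\max\{\alpha(H)-|X|,0\}$ to the deficit, and the surviving $A$-classes of $J$ contribute $\alpha(J)-(k_A-|X|)$. This gives the two formulas.

Suppose that $T$ is an IT of $H'$. If $T$ avoids $X$, then $T\cap V(H)$ is an IT of $H$. If $T$ contains some $v\in X$, then $v$ together with $T\cap(V(J)\setminus X)$ is an IT of $J$. Neither is possible.
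\end{proof}

We refer to this operation as \emph{gluing $J$ to $H$ along $X$}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose an obstruction $H$ that minimises
\[
\Phi(H)=\frac{\alpha(H)}{k_A}+\frac{\beta(H)}{k_B}.
\]
The minimum exists because $k_Ak_B\Phi$ takes nonnegative integer values. If $\alpha(H)\ge D_B$, then gluing $K$ to $H$ along the $A$-class of $K$ lowers $\alpha$ by $D_B$ and raises $\beta$ by $k_B-D_A$. This changes $\Phi$ by $1-\frac{D_B}{k_A}-\frac{D_A}{k_B}<0$, which is impossible. Hence $\alpha(H)<D_B$, and by symmetry $\beta(H)<D_A$. Gluing $K$ to $H$ along the $B$-class of $K$ now gives an obstruction with
\[
\beta=D_A+(k_B-D_A)-k_B=0
\qquad\text{and}\qquad
\alpha=\alpha(H)+k_A-D_B<k_A.
\]

Among the obstructions with $\beta=0$, choose one, $F$, that minimises $\alpha$. We have just seen that $\alpha(F)<k_A$. If $\alpha(F)>0$, then $F$ has an $A$-class $X$ with $|X|<k_A$. Gluing a second copy of $F$ to $F$ along $X$ gives an obstruction with $\beta=0$ and
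\[
\alpha=\max\{\alpha(F),|X|\}+\alpha(F)-k_A<\alpha(F),
\]
a contradiction. So $\alpha(F)=\beta(F)=0$, and $F$ is the required cover.
\end{proof}

For a concrete instance, take $(k_A,k_B,D_A,D_B)=(5,6,3,3)$. Start from $K$ and glue on five more copies of $K$, along their $B$- and $A$-classes alternately. The pair $(\alpha,\beta)$ runs through
\[
(2,3)\to(4,0)\to(1,3)\to(3,0)\to(0,3)\to(2,0).
\]
The last graph has an $A$-class of size $3$, and gluing the graph to itself along this class gives $(0,0)$. We have made no attempt to keep the examples small.

\end{document}
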